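# The filling dependence of the response to optical lattice modulation in the Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous results for the double occupancy induced by lattice modulation in the Hubbard model, in two and more dimensions, with both the hopping $J$ and the interaction $U$ modulated. The dominant zero-frequency response previously reported for the doped system is absent at strong coupling. At every filling, temperature and size, the absorption below $U/2$ has weight at most of order $J^5/U^4$, against $J^2/U$ for the line at $\omega\approx U$. For $U/J\to\infty$ this line fixes both the linear and the quadratic response, and its shape carries the filling dependence. At half filling it is confined to a finite band. At doping $0<p\le1/2$ and any nonzero temperature, the weight at detunings beyond $\nu\gg J$ lies between $p^{C\nu/J}$ and $p^{c\nu/J}$. At high temperature we also find the shift and width in closed form. On the square lattice the variance is $(9+2p^2)J^2$.

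---

The Hubbard model is the standard description of a Mott insulator and of the metal obtained by doping it. Its real-frequency properties in two dimensions are much less well controlled than its thermodynamics. Numerical methods usually need small clusters or an analytic continuation, and most analytical methods omit vertex corrections. Exact statements about spectra are therefore useful, especially away from half filling.

Fermionic atoms in optical lattices give direct access to such spectra. A periodic modulation of the lattice depth creates doubly occupied sites (doublons) when its frequency is near the interaction energy. This resonance has been used to identify the Mott insulator [1] and to measure nearest-neighbor correlations [2].

The method was proposed by Kollath *et al.* [3]. Huber and Rüegg found the integrated signal in the atomic and two-particle limits [4], and Sensarma *et al.* studied the half-filled system [5]. Xu *et al.* [6] included the modulation of $U$ and computed the linear response on small square lattices by quantum Monte Carlo and analytic continuation. Their central finding was a strong dependence on filling. At $n=1.4$ they reported a static response that saturates at large $U/J$, and a spectrum dominated by a peak at $\omega\approx0$. They left the quadratic response for later work.

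Tokuno, Demler and Giamarchi then obtained a line shape at any filling within a slave-particle non-crossing approximation [7]. It has a finite bandwidth, which shrinks with doping. The integrated signal has been related to equal-time correlations [8], and strong drives have been treated numerically [9]. The exact many-body line shapes known to us concern optical absorption in the half-filled chain [10].

In this paper we determine the filling dependence by exact methods. We first prove that the doped system has no dominant low-frequency response at strong coupling, and identify a conserved quantity that imitates one. We then express the linear and quadratic responses through a single line shape, and calculate its shift and width. Finally we prove matching upper and lower bounds on its wings, at any nonzero temperature. Doping turns a band of finite width into a line with exponential wings, whose energy scale is $J/\ln(1/p)$.

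We consider a periodic hypercubic lattice of even side, with $L$ sites in $d\ge2$ dimensions, and

$$H=-JK+UD,\qquad K=\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}),\qquad D=\sum_x n_{x\uparrow}n_{x\downarrow},\tag{1}$$

where $U\ge J>0$ and $\hbar=k_B=1$. The initial state is grand canonical, with temperature $T=1/\beta$, filling $n=\langle N\rangle/L$ and doping $p=|1-n|$. We write $K=K_0+K_++K_-$, where $K_0$ conserves $D$ and $K_\pm$ changes it by $\pm1$ [11]. The symbols $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $d$.

The modulation adds $\delta J\sin\omega t$ to $J$ and $\delta U\sin\omega t$ to $U$. With $\alpha=(\delta U/U)/(\delta J/J)$, the first-order change of the double occupancy is [6]

$$\Delta D(t)=(\alpha-1)\frac UJ\,\delta J\int_0^t\!dt'\,\chi_{DD}(t-t')\sin\omega t',\qquad \chi_{DD}(t)=-i\langle[D(t),D]\rangle .\tag{2}$$

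Since $UD=H+JK$, we also have $\chi_{DD}=(J/U)^2\chi_{KK}$.

We begin with the static response. The particle-hole transformation $c_{x\sigma}\to(-1)^xc^\dagger_{x\sigma}$ preserves $K$ and sends $D$ to $N_h=D-N+L$, the number of empty sites. The modulation conserves $N$. Hence $\Delta D(t)$ is *identical at fillings $n$ and $2-n$*, for every $U$, $T$ and drive amplitude. Any response present at $n=1.4$ must also be present at $n=0.6$.

The zero Matsubara component $\chi^M$ of the imaginary-time correlator does not share this symmetry. Let $|i\rangle$ be the common eigenstates of $H$ and $N$, with weights $w_i$, and let $\omega_{fi}=E_f-E_i$. Then

$$\chi^M=\sum_{\omega_{fi}\ne0}\frac{w_i-w_f}{\omega_{fi}}|D_{fi}|^2+\beta\,{\rm Var}(\bar D),\qquad {\rm Var}(\bar D)\ge\frac{{\rm Cov}(D,N)^2}{{\rm Var}(N)},\tag{3}$$

where $\bar D$ is the time average of $D$. The inequality is Cauchy–Schwarz, and is an instance of the Mazur–Suzuki bound [12]. Only the first term belongs to the response (2).

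That term is unchanged when $D$ is replaced by $N_h$, so it is at most $\beta\,{\rm Var}(N_h)$. On any finite lattice with $1<n<2$ and $T>0$, empty sites disappear as $U\to\infty$. The true static response therefore vanishes, while $\chi^M\to\beta\,{\rm Var}(N)>0$. So $\chi^M$ does saturate, as found in Ref. [6], but its limit is the compressibility. An analytic continuation that assigns this term to $\chi''_{DD}$ must place spurious weight near $\omega=0$.

We next bound the true low-frequency spectrum. For every $L$, $T$ and $n$,

$$\frac1{\pi L}\int_{|\omega|\le U/2}\!|\omega\chi''_{DD}|\,d\omega\le C\frac{J^5}{U^4},\qquad
\frac1{\pi L}\int_{-\infty}^\infty\!|\omega\chi''_{DD}|\,d\omega=\frac{2J^2}U\Big[\frac{\langle[K_-,K_+]\rangle}L+O\Big(\frac JU\Big)\Big].\tag{4}$$

To prove this, call an operator a *local sum* if it is a translation-invariant sum of number-conserving terms of bounded range and norm. Commutators of local sums are local sums. Each local sum splits into finitely many parts $O_j$ of *grade* $j$, defined by $[D,O_j]=jO_j$. We have

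$$[H,O_j]=jUO_j-J[K,O_j].\tag{5}$$

The left side has zero thermal average, so $\langle O_j\rangle/L=O(J/U)$ for $j\ne0$. Now define

$$\|O\|_*^2=\frac1L\sum_{i,f}(w_i-w_f)\,\omega_{fi}\,|O_{fi}|^2=\frac1L\langle[O^\dagger,[H,O]]\rangle,\tag{6}$$

and let $\|O\|_<^2$ be the same sum restricted to $|\omega_{fi}|\le U/2$. Every term is nonnegative, so both are squares of seminorms. The integrals in Eq. (4) are $\|D\|_<^2$ and $\|D\|_*^2$.

Equation (6) gives $\|O\|_*^2\le CU$ for any local sum, and $\|O\|_*^2\le CJ$ for one of grade zero. For $j\neq0$, the matrix elements of Eq. (5) give

$$\|O_j\|_<\le(2J/U)\,\|[K,O_j]\|_<\,.$$

Together these estimates show that $\|O\|_<^2\le CJ$ for *every* local sum. Inserting this in the last inequality yields $\|K_\pm\|_<^2\le CJ^3/U^2$.

To treat $K_0$, we dress it as in the usual strong-coupling expansion [11]:

$$Q=K_0+\frac JU\,Q_1,\qquad Q_1=[K_+-K_-,K_0]+[K_-,K_+].\tag{7}$$

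The terms of order $J$ in $[H,Q]$ cancel, leaving $[H,Q]=-(J^2/U)[K,Q_1]$. The grade-zero part of $[K,Q_1]$ is

$$[K_-,[K_+,K_0]]-[K_+,[K_-,K_0]]+[K_0,[K_-,K_+]],$$

which vanishes by the Jacobi identity. Thus $[K_0,[K,Q_1]]$ has no grade-zero part, and its average per site is $O(J/U)$. Equation (6) then gives $\|Q\|_*^2\le CJ^3/U^2$.

Since $K=Q+K_++K_--(J/U)Q_1$, we obtain $\|K\|_<^2\le CJ^3/U^2$. The identity $\|D\|_<=(J/U)\|K\|_<$ proves the first part of Eq. (4). The second follows from $[D,[H,D]]=J(K_++K_-)$ and Eq. (5).

The Lehmann representation converts Eq. (4) into a bound in real time,

$$|\chi_{DD}(t)|/L\le\frac2U\|D\|_*^2+t\|D\|_<^2\le C\Big(\frac JU\Big)^2+C\Big(\frac JU\Big)^4Jt .\tag{8}$$

The slow component is therefore small in the doped system too. An approximation to $\chi_{KK}$ that gives an intraband peak of order unity, at frequencies of order $J$, violates the near conservation of $K_0$.

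We now turn to the line at $\omega\approx U$. By symmetry we may take $n=1-p\le1$. As $U\to\infty$ at fixed $T>0$ and $p$, the initial state tends to

$$\rho\propto z^{N_h}e^{\beta JK_0}$$

on the doublon-free space, where $z$ is the hole fugacity. In this state we define

$$F(t)=\frac1L\big\langle e^{-iJK_0t}K_-e^{iJK_0t}K_+\big\rangle=\int e^{-i\nu t}S(d\nu).\tag{9}$$

The line shape $S$ is a positive measure. We take $U\to\infty$ first, and then $L\to\infty$ along any sequence for which local averages converge.

Put $\omega=U+\nu$, and hold $\nu$, $\delta J$, $\gamma=\delta U/\omega$ and $t$ fixed. We claim that

$$\frac{\chi_{DD}(t)}L=2\Big(\frac JU\Big)^2\big\{{\rm Im}[e^{-iUt}F(t)]+o(1)\big\},\tag{10}$$

$$\frac{\Delta D(t)}L\to|g|^2\!\int\! S(d\nu')\,\frac{4\sin^2[(\nu-\nu')t/2]}{(\nu-\nu')^2}+r(t),\qquad|r(t)|\le C|gt|^4(1+Jt)^{3d}.\tag{11}$$

Here $|g|=|(\delta J-\gamma J)\,\mathcal J_1(\gamma)/\gamma|$, with $\mathcal J_1$ a Bessel function. For a weak drive $|g|=|(1-\alpha)\delta J|/2$. The reduction behind these formulas is familiar in driven systems [13], and we give it with an error bound.

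The unitary $e^{i\Theta D}$, with $\Theta=\omega t+\gamma(1-\cos\omega t)$, leaves $D$ unchanged. It turns the Hamiltonian into

$$H'(t)=-\nu D-(J+\delta J\sin\omega t)(K_0+e^{i\Theta}K_++e^{-i\Theta}K_-).$$

The average over a period is

$$\bar H=-\nu D-JK_0-gK_+-g^*K_-,\qquad g=ie^{i\gamma}(\delta J-\gamma J)\mathcal J_1(\gamma)/\gamma .\tag{12}$$

The operator $G(s)=\int_0^s(H'-\bar H)\,ds'$ is a local sum multiplied by $O(J/U)$. Let $\mathcal U(s)$ be the propagator of $H'$. For a local observable $O$, set $O_s=e^{i\bar H(t-s)}Oe^{-i\bar H(t-s)}$. Then

$$\frac d{ds}\,\mathcal U^\dagger\big(O_s-i[G,O_s]\big)\mathcal U=\mathcal U^\dagger\big([H',[G,O_s]]-[G,[\bar H,O_s]]\big)\mathcal U .\tag{13}$$

By the Lieb–Robinson bound [14], $O_s$ is a sum over $k\ge0$ of operators of norm at most $Ce^{-k}$, supported within distance $CJt+k$ of $O$. Each commutator with a local sum therefore costs a factor $C(1+Jt)^d$. Integrating Eq. (13) shows that replacing $H'$ by $\bar H$ changes $\langle O\rangle$ by at most $C(J/U)(1+Jt)^{2d+1}$. This constant depends on the fixed drive parameters, but not on $L$ or on the state.

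Without a drive, and with $\nu=0$, this says that $K_\pm$ evolves under $-JK_0$ with an extra phase $e^{\pm iUt}$, while $K_0$ is constant. In $\chi_{KK}$ only terms of total grade zero survive, and $K_-\rho=0$. This gives Eq. (10).

With a drive, we expand the evolution under $\bar H$ in $g$. Odd orders vanish because $\rho$ commutes with $D$. The second order gives $d\langle D\rangle/dt=L|g|^2\int_{-t}^te^{i\nu s}F(s)\,ds$, whose integral is the first term of Eq. (11). The remainder contains four commutators. The first, with $D$, is explicit, and each of the others costs $C(1+Jt)^d$. This proves Eq. (11). For almost every $\nu$, its first term grows at long times at the golden-rule rate $2\pi|g|^2\,dS/d\nu$.

The filling dependence is thus contained in $S$, with moments $\mu_k=\int\nu^kS(d\nu)$. For $T\gg J$, its weight, center and variance are

$$\mu_0=dn^2,\qquad\bar\nu=\big[3(2d-1)p+2(d-1)p^2\big]\frac{J^2}T,\qquad\sigma^2=\big[3(2d-1)+2(d-1)p^2\big]J^2,\tag{14}$$

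up to terms of higher order in $J^2/T^2$. The weight agrees with Ref. [4]. Local averages are analytic at small $\beta J$ [15]. The transformation $c_x\to(-1)^xc_x$ shows that $\mu_0$ and $\mu_2$ are even in $\beta J$ and that $\mu_1$ is odd. It therefore suffices to work in the product state in which each site is empty with probability $p$ and otherwise has a random spin.

On a bond, $K_+|\sigma\sigma'\rangle=\epsilon_{\sigma\sigma'}(|20\rangle+|02\rangle)$, where $\epsilon$ is antisymmetric, $\epsilon_{\uparrow\downarrow}=1$ and $|2\rangle=c^\dagger_\uparrow c^\dagger_\downarrow|0\rangle$. Each bond contributes $n^2$ to $\mu_0$. The operator $K_0$ exchanges a single atom with an adjacent hole with amplitude $+1$, and with an adjacent doublon with amplitude $-1$.

The commutator $X=[K_0,K_+]$ is a sum over three-site paths. On doublon-free states its only nonzero actions are

$$X|\sigma\tau\sigma'\rangle=\epsilon_{\sigma\tau}|\sigma'\rangle_\star-\epsilon_{\tau\sigma'}|\sigma\rangle_\star,\qquad X|\sigma0\sigma'\rangle=-\epsilon_{\sigma\sigma'}\big(|200\rangle+2|020\rangle+|002\rangle\big),\tag{15}$$

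where $|\sigma\rangle_\star=|2\sigma0\rangle-|0\sigma2\rangle$. In both cases the squared norm, averaged over spins, is 3. Each of the $d(2d-1)$ paths per site thus contributes $3n^2$ to $\mu_2/J^2=\langle X^\dagger X\rangle/L$.

A path changes the status "singly occupied" only at its two ends. Two distinct paths therefore interfere only if they join opposite corners of a plaquette, and each must then leave its own center unchanged. For an occupied center, the two terms in Eq. (15) cancel when its spin is averaged. For an empty center, what remains is $-K_+$ acting across the diagonal. Each of the $2d(d-1)$ ordered pairs per site thus contributes $p^2n^2$. This gives $\sigma^2$.

To first order in $\beta$, we have $\mu_1=-\beta J^2\langle(K_+K_0)^\dagger X\rangle/L$. The only part of $K_+K_0$ that overlaps with $X$ is $-X$ restricted to paths with an empty center. The direct terms become $3pn^2$ and the plaquette terms are unchanged. This gives $\bar\nu$.

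On the square lattice, Eq. (14) reads $\bar\nu=(9p+2p^2)J^2/T$ and $\sigma^2=(9+2p^2)J^2$. The line weakens and *broadens* with doping, whereas the bands of Ref. [7] narrow. Its shift is of order $J^2/T$, much larger than the Hubbard-I estimate of order $J^2/U$ in Ref. [6].

The qualitative effect of doping appears in the wings. At $p=0$, $K_0$ annihilates the initial state, and it connects each doublon-hole configuration to at most $4d$ others. Hence $S$ vanishes outside $|\nu|\le4dJ$. In contrast, *for every $T>0$ and $0<p\le1/2$,*

$$p^{\,C\nu/J}\;\le\;S\big(\{|\nu'|>\nu\}\big)\;\le\;p^{\,c\nu/J}\qquad\text{for all }\nu\ge CJ.\tag{16}$$

From here on, constants may depend on $d$ and $J/T$, but not on $p$, $\nu$ or $L$. Exponential upper bounds on absorption hold for general local Hamiltonians [16]. Lower bounds for particular spin models have been obtained from tree-shaped processes by Bouch [17] and Cao [18], and we borrow that idea. What is new in Eq. (16) is the law in the doping, with its logarithmic energy scale fixed from both sides.

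With $\lambda=\ln(1/p)$, we shall prove that

$$\mu_{2m}\le\big[CJ(1+m/\lambda)\big]^{2m}\quad(m\ge1),\qquad\mu_{2m}\ge\big[cJm/\lambda\big]^{2m}\quad(m=m_1,m_2,\dots).\tag{17}$$

Here $\ell2^k\le m_k\le4\ell2^k$ and $\ell=\max(3,\lceil\lambda\rceil)$. The upper bound in Eq. (16) then follows from Markov's inequality with $m=\lfloor c\lambda\nu/J\rfloor$. For the lower bound, the Paley–Zygmund inequality gives

$$S\big(\{|\nu'|^{2m}>\mu_{2m}/2\mu_0\}\big)\ge\frac{\mu_{2m}^2}{4\mu_{4m}}\ge C^{-m}\qquad(m=m_k).$$

Choosing the smallest $k$ with $cJm_k/\lambda\ge\nu$ gives $m_k\le C\lambda\nu/J$, as required.

To prove Eq. (17), we work on a large finite lattice and first control the thermal state. Let $W$ be an operator on the doublon-free space, supported on a set $A$ of sites, that changes the number of holes by $q$. There is an $\eta\in(0,1/4]$, depending only on $d$ and $J/T$, such that

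$$\|\rho^sW\rho^{-s}\|\le C^{|A|}z^{\,q\,{\rm Re}\,s}\|W\|\qquad(|{\rm Re}\,s|\le2\eta).\tag{18}$$

Indeed, the imaginary part of $s$ acts unitarily. For real $s$, the $k$-fold commutator with $K_0$ has norm at most $C^k(|A|+k)^k\|W\|\le C^ke^{|A|}k!\,\|W\|$. The commutator series therefore converges for small $\eta\beta J$.

Let $\|\cdot\|_u$ denote Schatten norms. For any projector $\Pi$ and any operator $W$, Hölder's inequality gives

$$\|\Pi W\rho^{1/2}\|_2\le\|\Pi\rho^\eta\|_{1/\eta}\,\|\rho^{-\eta}W\rho^\eta\|\le\langle\Pi\rangle^\eta\,\|\rho^{-\eta}W\rho^\eta\|.\tag{19}$$

The last step is Jensen's inequality, ${\rm Tr}(\Pi\rho^{2\eta}\Pi)^{1/2\eta}\le{\rm Tr}\,\Pi\rho$.

Let $\Pi_a$ project on a configuration $a$ of $A$ with $q_a$ holes. Taking $W=|a\rangle\langle a'|$ in Eqs. (18) and (19) yields

$$\langle\Pi_{a'}\rangle^{1/2}\le C^{|A|}z^{\eta(q_{a'}-q_a)}\langle\Pi_a\rangle^\eta .$$

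For a single site this gives $cp^{1/2\eta}\le z\le Cp$. For general $A$, choose first $a$ without holes, and then $a'$ with probability at least $3^{-|A|}$. The two choices show that every configuration satisfies

$$C^{-|A|}p^{\,q_a/2\eta}\le\langle\Pi_a\rangle\le C^{|A|}p^{\,2\eta q_a}.\tag{20}$$

Now let $Y$ be the $m$-fold commutator $[K_0,\dots[K_0,K_+]\dots]$, acting on doublon-free states and followed by the projector on a doublon at the origin. The final state contains exactly one doublon. Translation invariance therefore gives $\mu_{2m}=J^{2m}\|Y\rho^{1/2}\|_2^2$.

Expand $Y$ in bond operators. Each term is $\pm|b\rangle\langle a|$ on a connected set $A$ that contains the origin and has at most $m+2$ sites. There are at most $C^m$ choices for $A$, the initial configuration $a$, the pair-creation event and the left or right placement of each factor.

Each of the $m$ hops moves a hole or the doublon inside $A$, so it can be chosen in at most $2d(q_a+2)$ ways. Equations (19) and (20) then give, for any $W$,

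$$\|YW\rho^{1/2}\|_2\le\|\rho^{-\eta}W\rho^\eta\|\;C^m\max_{q\ge0}\,p^{2\eta^2q}(q+2)^m\le\|\rho^{-\eta}W\rho^\eta\|\,\big[C(1+m/\lambda)\big]^m.\tag{21}$$

Setting $W=1$ proves the upper bound in Eq. (17).

For the lower bound we construct one large matrix element of $Y$ that needs few holes. We use the standard H-shaped fractal tree, drawn in a lattice plane. Let $\mathcal T_0$ be a single site. The tree $\mathcal T_j$ has a center and two opposite arms of length $\ell_j=\ell\,2^{\lfloor(j-1)/2\rfloor}$, horizontal for odd $j$ and vertical for even $j$. Each arm ends at the center of a copy of $\mathcal T_{j-1}$.

Since $\ell_j-\ell_{j-2}-\ell_{j-4}-\dots=\ell$, both copies stay at distance at least $\ell$ from the line that bisects $\mathcal T_j$ perpendicular to these arms. The next arm arrives along this line, so the construction never intersects itself. Attach to $\mathcal T_k$ a final stem of length $\ell$ along the same line. Place its free end $x_0$ at the origin, and call the next stem site $x_1$.

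All arms lie on a grid of spacing $\ell\ge3$. Two sites of the tree are therefore lattice neighbors only if a tree bond joins them. Also, $x_1$ is the only lattice site adjacent both to $x_0$ and to another site of the tree.

The tree $\mathcal T_j$ has between $\ell2^j$ and $3\ell2^j$ bonds. The whole tree thus has $m+1$ bonds, with $m=m_k\in[\ell2^k,4\ell2^k]$. It has $2^k-1\le m/\ell$ branch points.

Orient each bond toward $x_0$ and label it with a spin. Both bonds at $x_1$ get $\downarrow$. At every other site of degree two, the incoming and outgoing labels are opposite. At a branch point with outgoing label $\sigma$, the incoming labels are $\sigma$ and $\bar\sigma$. Define initial and final configurations $a\to b$ as follows, where $\sigma$ is the outgoing label:

| Site | $a\to b$ | Order of hops |
|---|---|---|
| $x_0$ | $\uparrow\ \to2$ | in |
| $x_1$ | $\downarrow\ \to\ \downarrow$ | out, in |
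| other degree two | $\sigma\to\bar\sigma$ | out, in |
| branch point | $0\to\bar\sigma$ | in $\sigma$, out $\sigma$, in $\bar\sigma$ |
| leaf | $\sigma\to0$ | out |

Any term contributing to $\Pi_bY\Pi_a$ has $m+1$ bond factors, forming a connected set that covers all $m+1$ changed sites. It can contain only one further site, which must be $x_1$. It therefore uses every tree bond exactly once. Conservation of each spin species forces every bond to carry one atom, of its own label, toward $x_0$.

Only $\downarrow$ atoms pass through $x_1$, so that site is never doubly occupied. The factor on the bond $x_0x_1$ must then be $K_+$, and no other site ever holds a doublon. This forces the orders in the last column of the table. All products that respect these orders are nonzero. They are also equal, because they differ only by exchanges of factors on disjoint bonds.

In the nested commutator, the bonds are added in any order that grows the tree outward from $x_0$. A new bond is either the first or the last hop at the site where it attaches. It must accordingly stand to the right or to the left of all earlier factors, and the side does not depend on the growth order.

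Every growth order thus contributes with the same sign, so $\Pi_bY\Pi_a=\pm R\,|b\rangle\langle a|$, where $R$ is the number of growth orders. The hook formula for trees [19] gives $R=m!/\prod_eh(e)$. The product runs over the $m$ bonds other than $x_0x_1$, and $h(e)$ counts $e$ and all bonds beyond it.

There are at most $\ell\,2^{k+1-j/2}$ bonds in arms of level $j$, each with $h\le4\ell2^j$. The stem has $\ell$ bonds, each with $h\le4\ell2^k$. Hence $\sum_e\ln[h(e)/4\ell]\le Cm$, and $R\ge(cm/\ell)^m$. The holes of $a$ sit only at the branch points, so $q_a\le m/\ell\le m/\lambda$. With Eq. (20),

$$\|Y\Pi_a\rho^{1/2}\|_2\ge R\,\langle\Pi_a\rangle^{1/2}\ge(cm/\lambda)^m.\tag{22}$$

It remains to remove $\Pi_a$, which does not commute with $\rho$. The function $Y\rho^s\Pi_a\rho^{1/2-s}$ is analytic and bounded in the strip $-\eta\le{\rm Re}\,s\le1/2$. On the right edge its 2-norm is at most $\|Y\rho^{1/2}\|_2$. On the left edge it is at most $(Cm/\lambda)^m$, by Eq. (21) with $W=\rho^s\Pi_a\rho^{-s}$, Eq. (18), and $m\ge\lambda$. The three-lines theorem at $s=0$ gives

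$$(cm/\lambda)^m\le(Cm/\lambda)^{m(1-\theta)}\,\|Y\rho^{1/2}\|_2^{\theta},\qquad\theta=\frac{2\eta}{1+2\eta}.\tag{23}$$

Therefore $\|Y\rho^{1/2}\|_2\ge(cm/\lambda)^m$, with a new constant $c$. Each moment is a local average, so both bounds survive the limit $L\to\infty$. This completes the proof of Eqs. (17) and (16).

Physically, a hole can take up an energy only of order $J$, so absorption at detuning $\nu$ requires about $\nu/J$ holes. The tree shows that one modulation quantum can reach that many holes, at a cost that changes only the constant in the exponent. Any approximation that gives the doped line a finite bandwidth misses this process.

In conclusion, the response to lattice modulation does depend strongly on filling, but at strong coupling this dependence lies in the Hubbard line. The absorption below $U/2$ is smaller by a factor of at most order $(J/U)^3$. Doping weakens, shifts and broadens the line according to Eq. (14), and gives it the exponential wings of Eq. (16). The latter result covers the temperature $T=2J/3$ and the filling $n=1.4$ of Ref. [6], in the limit $U/J\to\infty$. The particle-hole identity and Eq. (3) hold at every $U$ and can be tested directly in a simulation. We have not evaluated the constants in Eqs. (4) and (16), so these do not give numerical bounds at $U=10J$. The sharp constant in the exponent of Eq. (16), and the effect of a trap, remain open.

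---

[1] R. Jördens, N. Strohmaier, K. Günter, H. Moritz, and T. Esslinger, Nature **455**, 204 (2008).

[2] D. Greif, L. Tarruell, T. Uehlinger, R. Jördens, and T. Esslinger, Phys. Rev. Lett. **106**, 145302 (2011).

[3] C. Kollath, A. Iucci, I. P. McCulloch, and T. Giamarchi, Phys. Rev. A **74**, 041604(R) (2006).

[4] S. D. Huber and A. Rüegg, Phys. Rev. Lett. **102**, 065301 (2009).

[5] R. Sensarma, D. Pekker, M. D. Lukin, and E. Demler, Phys. Rev. Lett. **103**, 035303 (2009).

[6] Z. Xu, S. Chiesa, S. Yang, S.-Q. Su, D. E. Sheehy, J. Moreno, R. T. Scalettar, and M. Jarrell, Phys. Rev. A **84**, 021607(R) (2011).

[7] A. Tokuno, E. Demler, and T. Giamarchi, Phys. Rev. A **85**, 053601 (2012).

[8] A. Tokuno and T. Giamarchi, arXiv:1205.0504.

[9] A. Dirks, K. Mikelsons, H. R. Krishnamurthy, and J. K. Freericks, arXiv:1304.7802.

[10] F. Gebhard, K. Bott, M. Scheidler, P. Thomas, and S. W. Koch, arXiv:cond-mat/9609090 and cond-mat/9609091.

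[11] A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967); A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[12] P. Mazur, Physica **43**, 533 (1969); M. Suzuki, Physica **51**, 277 (1971).

[13] M. Bukov, M. Kolodrubetz, and A. Polkovnikov, Phys. Rev. Lett. **116**, 125301 (2016); D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[14] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); for fermions, B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018).

[15] D. Ueltschi, J. Stat. Phys. **95**, 693 (1999).

[16] D. A. Abanin, W. De Roeck, and F. Huveneers, Phys. Rev. Lett. **115**, 256803 (2015).

[17] G. Bouch, J. Math. Phys. **56**, 123303 (2015).

[18] X. Cao, J. Phys. A **54**, 144001 (2021).

[19] D. E. Knuth, *The Art of Computer Programming*, Vol. 3 (Addison-Wesley, 1973), Sec. 5.1.4.
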